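\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathscr P}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\vv}{\varepsilon}

\title{\bf A Short Proof of the Wasserstein Upper Bounds for Empirical
Measures on Noncompact Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the empirical measure $\mu_t$ of a reversible (reflecting) diffusion
on a complete Riemannian manifold, with invariant probability measure $\mu$
and finite heat trace. We give a short proof of F.-Y. Wang's four upper bounds
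on $\E[\W_2(\mu_t,\mu)^2]$, under the same hypotheses and with the same
asymptotic constant. All four follow from one non-asymptotic inequality, which
is obtained by inserting a single infimum convolution into the Kantorovich
dual formula. No other result on optimal transport is used.
\end{abstract}

\section{Introduction}

Let $(M,\rho)$ be a connected complete Riemannian manifold with its distance
function; a boundary $\partial M$ is allowed. Fix $V\in C^1(M)$ with $\e^V$
integrable, and normalize $\e^{V(x)}\dd x$ to a probability measure $\mu$.
We write $X_t$ for the diffusion with generator $L:=\Delta+\nabla V$, reflected
at $\partial M$, and $P_t$ and $p_t$ for its semigroup and its heat kernel
relative to $\mu$. The object of study is the distance from the empirical
measure
$$\mu_t:=\frac1t\int_0^t\delta_{X_s}\,\dd s,\qquad t>0,$$
to $\mu$, measured by
$$\W_2(\eta,\mu):=\inf_\pi\|\rho\|_{L^2(\pi)},$$
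where $\pi$ runs over the couplings of $\eta$ and $\mu$.

For compact $M$ with empty or convex boundary, Wang and Zhu \cite{WZ} showed
that $t\,\E[\W_2(\mu_t,\mu)^2]$ tends to $\sum_{i\ge1}2\lambda_i^{-2}$, where
the $\lambda_i$ are the positive eigenvalues of $-L$. Wang \cite{W22} then
proved upper bounds which need neither compactness nor convexity. These were
extended to subordinated processes in \cite{LW}; see \cite{W24,SWWZ} for
more general Markov processes. The papers \cite{WZ,W22,LW} follow the scheme of
Ambrosio, Stra and Trevisan \cite{AST}: replace $\mu_t$ by a regularized
measure, estimate its distance to $\mu$ by a negative Sobolev norm, and
control the error made in the replacement.

This note proves the main upper bound theorem of \cite{W22} by a direct
argument on the dual side. The lower bounds of \cite{W22} are separate results
and are not discussed.

\subsection{Upper bound estimate}

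The standing hypothesis is
\begin{equation}\label{H}
\gamma(t):=\int_M p_t(x,x)\,\mu(\dd x)<\infty,\qquad t>0.
\end{equation}
It makes $P_t$ a Hilbert--Schmidt operator. Hence the (Neumann) spectrum of
$-L$ consists of eigenvalues $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$,
with an orthonormal basis $\phi_0=1,\phi_1,\phi_2,\dots$ of continuous
eigenfunctions, and $\gamma(t)=\sum_{i\ge0}\e^{-\lambda_it}$. We call $P_t$
ultracontractive if $\sup_{x,y}p_t(x,y)<\infty$ for every $t>0$.

Denote by $\PP$ the probability measures on $M$, and put
$\PP_k:=\{\nu\in\PP:\nu\le k\mu\}$ for $k\ge1$. Under $\E^\nu$ the process
starts from $\nu$, and $\E^x:=\E^{\delta_x}$. For $\vv\in(0,1]$ and $r\ge0$
set
$$\alpha(\vv):=\E^\mu[\rho(X_0,X_\vv)^2],\qquad
\beta(\vv):=1+\int_\vv^1\dd s\int_s^1\gamma(u)\,\dd u,$$
$$m(x):=\mu\big(\rho(x,\cdot)^2\big),\qquad
I_\nu(r):=\int_0^r\E^\nu[m(X_s)]\,\dd s.$$

\begin{thm}[{\cite[Theorem 1.1]{W22}}]\label{T}
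Suppose that \eqref{H} holds.
\begin{enumerate}
\item[$(1)$] Every $k\ge1$ satisfies
\begin{equation}\label{A1}
\limsup_{t\to\infty}\Big\{t\sup_{\nu\in\PP_k}\E^\nu[\W_2(\mu_t,\mu)^2]\Big\}
\le\sum_{i=1}^\infty\frac8{\lambda_i^2}.
\end{equation}
When $P_t$ is ultracontractive, every $\nu\in\PP$ with $I_\nu(1)<\infty$
satisfies
\begin{equation}\label{A2}
\limsup_{t\to\infty}\Big\{t\,\E^\nu[\W_2(\mu_t,\mu)^2]\Big\}
\le\sum_{i=1}^\infty\frac8{\lambda_i^2}.
\end{equation}
\item[$(2)$] For some constant $c>0$ and all $t,k\ge1$,
\begin{equation}\label{B1}
\sup_{\nu\in\PP_k}\E^\nu[\W_2(\mu_t,\mu)^2]
\le ck\inf_{\vv\in(0,1]}\big\{\alpha(\vv)+t^{-1}\beta(\vv)\big\}.
\end{equation}
When $P_t$ is ultracontractive, for some constant $c>0$, all $\nu\in\PP$ and
all $t\ge1$,
\begin{equation}\label{B2}
\E^\nu[\W_2(\mu_t,\mu)^2]\le c\Big(t^{-1}I_\nu(1)
+\inf_{\vv\in(0,1]}\big\{\alpha(\vv)+t^{-1}\beta(\vv)\big\}\Big).
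\end{equation}
\end{enumerate}
\end{thm}

\subsection{Non-asymptotic estimate}

For $\vv\ge0$ define the $[0,\infty]$-valued functions
$$a_\vv(x):=\E^x[\rho(x,X_\vv)^2],\qquad
G_\vv(x):=\sum_{i=1}^\infty\frac{\e^{-2\lambda_i\vv}}{\lambda_i^2}\,
\phi_i(x)^2.$$
Thus $a_0=0$, $\mu(a_\vv)=\alpha(\vv)$ and
$\mu(G_0)=\sum_{i\ge1}\lambda_i^{-2}$.

\begin{prp}\label{P}
Suppose that \eqref{H} holds. For all $\nu\in\PP$, $t>0$, $r\in[0,t]$ and
$\vv\ge0$,
\begin{equation}\label{M}
t\,\E^\nu[\W_2(\mu_t,\mu)^2]\le2I_\nu(r)
+\int_r^t\E^\nu\Big[2a_\vv(X_s)+\frac8t\,G_\vv(X_s)\Big]\dd s.
\end{equation}
\end{prp}

Part (1) of Theorem \ref{T} will come from $\vv=0$, and part (2) from
$\vv>0$. In each part, the first estimate corresponds to $r=0$ and the second
to $r>0$.

\paragraph{Remark 1.1.}
The proof in \cite{W22} rests on four ingredients that are not needed here.
\begin{enumerate}
\item[(a)] The inequality $\W_2(\eta,\mu)\le2\|\eta-\mu\|_{\dot H^{-1}(\mu)}$
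of Peyre \cite{Peyre} and Ledoux \cite{Ledoux}. Its proofs integrate along a
curve of measures, in \cite{Ledoux} and \cite[Appendix]{W22} by means of the
Hamilton--Jacobi equation.
\item[(b)] A second moment estimate for non-stationary initial laws, imported
from \cite{WZ}.
\item[(c)] A family of truncated Wasserstein distances, used to remove the
regularization.
\item[(d)] Couplings of $\mu_t$ with regularized and with time-shifted
empirical measures, each followed by a triangle inequality.
\end{enumerate}
The elementary Lemma \ref{L} below does the work of (a), (c) and (d) at once.
Ingredient (b) is avoided because the right side of \eqref{M} involves only
the one-time laws of the process.

The spectral expansion, the variance computation \eqref{V} and the idea of
treating an initial time interval separately are taken from \cite{WZ,W22}.
Infimum convolutions are a standard tool for transport inequalities
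\cite{BGL}, and the slope bound in Lemma \ref{L} is well known; see
\cite[Section 3]{AGS}. What we add is the observation that one infimum
convolution, at twice the cost, is enough and loses nothing in the constant.
In a similar spirit, Golse \cite{Golse} derives the triangle inequality from
duality through an intermediate potential. The pathwise bound \eqref{PW} is a
relative of Borda's smoothing inequality on compact manifolds
\cite[Theorem 5]{Borda}; see also \cite{BC}.

\subsection{Example}

The proof uses ultracontractivity only to bound the density of $X_r$. It
therefore also covers the following model, which is not ultracontractive.

\begin{exa}\label{Ex}
For the Ornstein--Uhlenbeck process, $M=\R$ and $V(x)=-x^2/2$, we have
$$\limsup_{t\to\infty}\big\{t\,\E^x[\W_2(\mu_t,\mu)^2]\big\}
\le\frac{4\pi^2}3,\qquad x\in\R.$$
\end{exa}

\section{Proof of Proposition \ref{P}}

We use two textbook facts. The first is Kantorovich duality
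\cite[Theorem 5.10(i)]{Villani}: for every $\eta\in\PP$, as an identity in
$[0,\infty]$,
\begin{equation}\label{K}
\W_2(\eta,\mu)^2=\sup\big\{\mu(\psi)-\eta(f):\ \psi,f\in C_b(M),\
\psi(x)-f(y)\le\rho(x,y)^2\ \ \forall x,y\big\}.
\end{equation}
The second is the spectral theorem. A bounded Lipschitz function $g$ belongs
to the form domain of $L$, and its coefficients $g_i:=\mu(g\phi_i)$ satisfy
\begin{equation}\label{S}
\mu(|\nabla g|^2)=\sum_{i=1}^\infty\lambda_ig_i^2,\qquad
P_\vv g=\mu(g)+\sum_{i=1}^\infty\e^{-\lambda_i\vv}g_i\phi_i,\quad\vv>0.
\end{equation}
The last series converges uniformly on compact sets, by Cauchy--Schwarz,
since $\sum_{i\ge0}\e^{-2\lambda_i\vv}\phi_i(x)^2=p_{2\vv}(x,x)$ is
continuous in $x$.

\begin{lem}\label{L}
Let $(\psi,f)$ be a pair as in \eqref{K}. Then
$$g(x):=\inf_{y\in M}\big\{f(y)+2\rho(x,y)^2\big\}$$
is bounded and Lipschitz, and $\psi\le g-\frac1{16}|\nabla g|^2$ holds
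$\mu$-a.e.
\end{lem}

\begin{proof}
Clearly $|g|\le\|f\|_\infty$. Fix $x$. Closed balls of $M$ are compact, so the
infimum is attained at some $y$. Put $\ell:=\rho(x,y)$, and note that
$2\ell^2=g(x)-f(y)\le2\|f\|_\infty$. Using the same $y$ as a competitor at
another point $z$, we get
$$g(z)-g(x)\le2\rho(z,y)^2-2\ell^2\le4\ell\,\rho(x,z)+2\rho(x,z)^2.$$
As $g$ and $\ell$ are bounded, this shows that $g$ is Lipschitz. By
Rademacher's theorem, almost every $x$ is an interior point of
differentiability, and there the same inequality gives
$|\nabla g(x)|\le4\ell$. Hence
\[
\psi(x)\le f(y)+\ell^2=g(x)-\ell^2\le g(x)-\tfrac1{16}|\nabla g(x)|^2.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
Fix a path of the process, and put $Z_i:=\int_r^t\phi_i(X_s)\,\dd s$. Take
$\psi,f,g$ as in Lemma \ref{L}. Integrate the inequality
$g(x)-f(y)\le2\rho(x,y)^2$ in $x$, once against $\mu$ and once against the law
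of $X_\vv$ started at $y$. This gives
$$\mu(g)-f(y)\le2m(y),\qquad P_\vv g(y)-f(y)\le2a_\vv(y).$$
Apply the first bound at $y=X_s$ for $s<r$, and the second for $s\ge r$. Then
\begin{equation}\label{1}
t\{\mu(g)-\mu_t(f)\}\le2\int_0^rm(X_s)\,\dd s+2\int_r^ta_\vv(X_s)\,\dd s
+\int_r^t\{\mu(g)-P_\vv g(X_s)\}\,\dd s.
\end{equation}
For $\vv>0$, the last integral equals $-\sum_{i\ge1}\e^{-\lambda_i\vv}g_iZ_i$
by \eqref{S}, the path being compact. Since
$|uv|\le\frac{t\lambda_i}{16}u^2+\frac4{t\lambda_i}v^2$, we obtain
\begin{equation}\label{2}
\int_r^t\{\mu(g)-P_\vv g(X_s)\}\,\dd s\le\frac t{16}\,\mu(|\nabla g|^2)
+\frac4t\sum_{i=1}^\infty\frac{\e^{-2\lambda_i\vv}}{\lambda_i}Z_i^2.
\end{equation}
Letting $\vv\downarrow0$ extends \eqref{2} to $\vv=0$, because $P_\vv g\to g$
pointwise and boundedly.

Lemma \ref{L} gives $\mu(\psi)\le\mu(g)-\frac1{16}\mu(|\nabla g|^2)$. When
this is combined with \eqref{1} and \eqref{2}, the gradient terms cancel, and
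the resulting bound on $t\{\mu(\psi)-\mu_t(f)\}$ does not depend on
$(\psi,f)$. By \eqref{K},
\begin{equation}\label{PW}
t\,\W_2(\mu_t,\mu)^2\le2\int_0^rm(X_s)\,\dd s+2\int_r^ta_\vv(X_s)\,\dd s
+\frac4t\sum_{i=1}^\infty\frac{\e^{-2\lambda_i\vv}}{\lambda_i}Z_i^2.
\end{equation}

Finally, the Markov property and $P_u\phi_i=\e^{-\lambda_iu}\phi_i$ yield
\begin{equation}\label{V}
\E^\nu[Z_i^2]=2\int_r^t\E^\nu[\phi_i(X_s)^2]
\int_s^t\e^{-\lambda_i(u-s)}\,\dd u\,\dd s
\le\frac2{\lambda_i}\int_r^t\E^\nu[\phi_i(X_s)^2]\,\dd s.
\end{equation}
Here Fubini's theorem applies when the right side is finite, and otherwise the
bound is trivial. Taking expectations in \eqref{PW} now gives \eqref{M}.
\end{proof}

\section{Proofs of Theorem \ref{T} and Example \ref{Ex}}

\begin{proof}[Proof of Theorem \ref{T}]
Write $\nu_s$ for the law of $X_s$ under $\E^\nu$. We apply \eqref{M} with $r$
and $k$ such that
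\begin{equation}\label{D}
\nu_r\le k\mu.
\end{equation}
This holds with $r=0$ if $\nu\in\PP_k$. If $P_t$ is ultracontractive, it holds
for every $\nu\in\PP$ and $r>0$, with $k=\sup p_r$.

(1) We may assume that $S:=\mu(G_0)=\sum_{i\ge1}\lambda_i^{-2}$ is finite.
Then
$$\theta(s):=\|P_sG_0-S\|_{L^1(\mu)}$$
is bounded and tends to $0$ as $s\to\infty$. Indeed, $P_sh\to\mu(h)$ for
$h\in L^2(\mu)$ because $\lambda_1>0$, and this extends to $L^1(\mu)$ by
density and contractivity. By \eqref{D},
$$\E^\nu[G_0(X_s)]=\nu_r(P_{s-r}G_0)\le S+k\theta(s-r),\qquad s\ge r.$$
So \eqref{M} with $\vv=0$ gives
\begin{equation}\label{3}
t\,\E^\nu[\W_2(\mu_t,\mu)^2]\le2I_\nu(r)+8S+\frac{8k}t\int_0^t\theta(s)\,\dd s,
\qquad t>r.
\end{equation}
The last term does not depend on $\nu$ and vanishes as $t\to\infty$. Taking
$r=0$ proves \eqref{A1}. To get \eqref{A2}, let first $t\to\infty$ and then
$r\downarrow0$; we have $I_\nu(r)\to0$ since $I_\nu(1)<\infty$.

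(2) By \eqref{D} and the invariance of $\mu$, we have $\nu_s\le k\mu$ for all
$s\ge r$. So \eqref{M} gives
\begin{equation}\label{4}
\E^\nu[\W_2(\mu_t,\mu)^2]\le\frac2tI_\nu(r)+2k\alpha(\vv)
+\frac{8k}t\mu(G_\vv).
\end{equation}
The constant $C:=\int_1^\infty s\{\gamma(s)-1\}\,\dd s$ is finite, since
$\gamma(s)-1\le\gamma(1)\e^{-\lambda_1(s-1)}$ for $s\ge1$. For $\vv\in(0,1]$
we have $\beta(\vv)=1+\int_\vv^1(s-\vv)\gamma(s)\,\dd s$, and therefore
$$\mu(G_\vv)\le\sum_{i=1}^\infty\frac{\e^{-\lambda_i\vv}}{\lambda_i^2}
=\int_\vv^\infty(s-\vv)\{\gamma(s)-1\}\,\dd s
\le\beta(\vv)+C\le(1+C)\beta(\vv).$$
Insert this into \eqref{4} and take the infimum over $\vv$. The choice $r=0$
gives \eqref{B1}, and the choice $r=1$, $k=\sup p_1$ gives \eqref{B2}.
\end{proof}

\begin{proof}[Proof of Example \ref{Ex}]
Here $\lambda_i=i$, so \eqref{H} holds and $8S=4\pi^2/3$. For $\nu=\delta_x$
and $r>0$, Mehler's formula gives \eqref{D} with
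$k=(1-\e^{-2r})^{-1/2}\e^{x^2/2}$. Moreover $m(y)=1+y^2$, whence
$I_\nu(r)\le(2+x^2)r$. Let $t\to\infty$ and then $r\downarrow0$ in \eqref{3}.
\end{proof}

\end{document}
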